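\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, bm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{{\sf{K}}}
\newcommand{\HK}{{\sf{H}}}
\newcommand{\br}{{\bm{r}}}
\newcommand{\lr}{\bm{\ell}^{\bm{r}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Trivariate Splines on Fans of Hyperplane Arrangements via Truncated Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Checa, DiPasquale, Maz\'on,
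Nguy$\tilde{\text{\^e}}$n, Sega, Udanshive, Van Tuyl, and Villamizar that relates the
dimension of the spline space on the fan of a central hyperplane arrangement in $\RR^3$ to
Koszul homology. We expand a spline in truncated powers, as in one variable, and follow the
coefficients once around an axis. This yields: 1) the dimension formula in every degree for
generic arrangements, 2) the upper bound and the formula in high degree for essential
arrangements, and 3) a direct sum decomposition of the spline module. No homology of cell
complexes is used.
\end{abstract}
\maketitle

\section{Introduction}

A spline in one variable is a polynomial plus one truncated power term for each knot, and the
dimension of a univariate spline space can be read off from this expansion. In several
variables the terms must satisfy compatibility conditions, and counting the solutions is
usually hard.

Two approaches to this count are relevant here. In the smoothing cofactor method of
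Wang~\cite{Wang}, the unknowns are the jumps of a spline across the faces of the partition.
Chui and Wang~\cite{CW83a,CW83b} used it to find dimensions and bases for planar cross-cut
partitions. In the homological method of Billera~\cite{Billera}, refined by Schenck and
Stillman~\cite{SS}, splines form the top homology of a chain complex.

Checa et al.~\cite{Checa} applied the second method to the fan $\Sigma^\A$ cut out by a set
$\A=\{H_1,\ldots,H_n\}$ of planes through the origin of $\RR^3$. Let $\ell_i$ be a linear form
defining $H_i$, let $r_i=\br(H_i)$ be the order of smoothness required across $H_i$, and let
$\calS^\br_d(\Sigma^\A)$ be the space of homogeneous splines of degree $d$. They discovered that
its dimension is governed by the Koszul homology modules $\HK_0(\lr)$ and $\HK_1(\lr)$ of the
sequence $\lr=(\ell_1^{r_1+1},\ldots,\ell_n^{r_n+1})$. When $\A$ is \emph{generic}, meaning that
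no line lies in three of the planes, their result reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{Checa}}]\label{thm:intro}
Let $\A$ be a generic arrangement of $n$ planes in $\RR^3$ and let
$\br\colon\A\to\ZZ_{\ge-1}$. For every $d\ge0$,
\begin{equation}\label{eq:generic}
\dim\calS^\br_d(\Sigma^\A)=2\binom{d+2}{2}+2\sum_{i<j}\binom{d-r_i-r_j}{2}
+\dim\HK_1(\lr)_d-\dim\HK_0(\lr)_d .
\end{equation}
\end{theorem}

The full statement, \cite[Theorem 4.3]{Checa}, also treats non-generic arrangements. We prove
all of it in Theorem~\ref{thm:main}.

The only earlier proof we know is that of \cite{Checa}. It writes the dimension in terms of the
Euler characteristic and homology of the Billera--Schenck--Stillman complex
\cite[Propositions 3.1 and 3.2]{Checa}. It then presents the unknown homology module by a
diagram chase \cite[Lemma 3.3]{Checa}, following \cite[Lemma 9.12]{DiPasquale}, and reduces this
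presentation from one generator per cone to one generator per plane \cite[Lemma 3.4]{Checa}.

We replace these steps by the univariate expansion. A vertical line in general position meets
each plane once, so along it a spline is a polynomial plus $n$ truncated power terms. Now move
the line once around the $z$-axis. The vector of $n$ coefficients changes only when the line
passes an intersection of planes, and it then changes by a syzygy among the powers
$\ell_i^{r_i+1}$ of those planes. These syzygies are arbitrary, except that they must add up to
zero. For a generic arrangement they are multiples of Koszul syzygies, and \eqref{eq:generic}
follows by rank--nullity. The argument constructs every spline explicitly, and in the generic
case it determines the spline module up to isomorphism (Corollary~\ref{cor:module}).

Several ingredients come from earlier work. Our coefficients are Wang's smoothing cofactors.
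Truncated powers and local syzygies are the building blocks of the planar bases of Chui and
Wang, and differences of cofactors that sum to zero along a segment appear, for planar
partitions, in Huang and Chen~\cite{HuangChen}. Expanding functions on chambers in Heaviside
functions is an idea of Varchenko and Gelfand~\cite{VG}, and sweeping an arrangement is a
standard device (see, e.g., \cite{EG}). The module $Z/V$ of Section~\ref{sec:koszul} is the one
in \cite[Lemma 3.4]{Checa}, and the elementary observations that follow \eqref{eq:exact} are
also made in \cite[Section 4]{Checa}. Our contribution is the direct route to \eqref{eq:exact}
in Section~\ref{sec:sweep}. No result from these papers is assumed.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sweep} describes all splines on
$\Sigma^\A$, and Section~\ref{sec:koszul} counts them. Appendix~\ref{sec:example} illustrates
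the construction for three planes.

\section{Preliminaries}\label{sec:prelim}

Let $R=\RR[x,y,z]$ with its standard grading, and put $f_i=\ell_i^{r_i+1}$. We take
$\binom a2=0$ for $a<2$, so that $\dim R_d=\binom{d+2}{2}$ for all $d\in\ZZ$.

\subsection{Arrangements and splines}
The \emph{chambers} of $\A$ are the connected components of $X=\RR^3\setminus\bigcup_iH_i$.
Their closures and the faces of these closures form the fan $\Sigma^\A$, and $\Sigma^\A_j$
denotes its set of $j$-dimensional cones. A \emph{ray} is one of the two halves into which the
origin divides a line $H_i\cap H_j$, $i\ne j$. We write $\Gamma$ for the set of rays. The
arrangement is \emph{essential} if $\bigcap_iH_i=\{\bm 0\}$, and in that case
$\Gamma=\Sigma^\A_1$. For a two-dimensional cone $\tau\subseteq H_i$ and a ray $\gamma$, set
\[
J(\tau)=\langle f_i\rangle,\qquad J(\gamma)=\langle f_j: H_j\supseteq\gamma\rangle .
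\]

A \emph{spline} assigns a polynomial to each chamber in such a way that, when two chambers share
a two-dimensional face in $H_i$, their polynomials differ by a multiple of $f_i$. Splines form a
graded $R$-module $\calS^\br(\Sigma^\A)$, whose degree $d$ part consists of the splines with all
polynomials in $R_d$. We regard a spline as a \emph{locally constant map $X\to R$}. Thus two
splines agree at a point when they carry the same polynomial there.

\subsection{Koszul homology}
Let $\K_1=\bigoplus_{i=1}^nRe_i$ with $\deg e_i=r_i+1$, and write its elements as
$u=\sum_iu_ie_i$. The Koszul complex of $\lr$ ends with
\[
\K_2=\textstyle\bigwedge^2\K_1\xrightarrow{\ \partial_2\ }\K_1\xrightarrow{\ \partial_1\ }R,
\qquad \partial_1(e_i)=f_i,\qquad
\partial_2(e_i\wedge e_j)=\kappa_{ij}:=f_ie_j-f_je_i .
\]
Put $Z=\ker\partial_1$ and $B=\operatorname{im}\partial_2$. By definition,
$\HK_1(\lr)=Z/B$ and $\HK_0(\lr)=R/\langle f_1,\ldots,f_n\rangle$. The module of
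\emph{local syzygies} at a ray $\gamma$ is
\[
Z_\gamma=\{u\in Z: u_i=0\text{ whenever }H_i\not\supseteq\gamma\}.
\]

\section{Truncated power expansions of splines}\label{sec:sweep}

Assume for now that $n\ge2$. Choose a line through the origin that lies in no $H_i$ and in no
plane spanned by two rays. Change coordinates so that it is the $z$-axis, which we call
vertical. Each ray lies in a unique closed half-plane bounded by the axis, its \emph{wall}, and
distinct rays have distinct walls by the choice of axis. List the walls in cyclic order as
$P_1,\ldots,P_N$, with indices modulo $N$. Let $\gamma_k$ be the ray in $P_k$, and let $W_k$ be
the closed wedge from $P_k$ to $P_{k+1}$. The walls come in opposite pairs, so the wedges are
convex.

Let $h_i\colon X\to\{0,1\}$ equal $1$ above $H_i$ and $0$ below it. For $q\in\K_1$, define
\[
T(q)=\sum_{i=1}^n q_if_ih_i .
\]
This sum of truncated powers is a spline. It is zero on the negative $z$-axis, and it jumps by
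$q_if_i$ when $H_i$ is crossed upward.

\begin{lemma}\label{lem:local}
For each $k$, the following hold.
\begin{enumerate}
\item Let $F$ be a spline, and let $p$ be its polynomial on the negative $z$-axis. There is a
unique $q^k\in\K_1$ such that $F=p+T(q^k)$ on $X\cap W_k$.
\item An element $u\in\K_1$ satisfies $T(u)=0$ on $X\cap P_k$ if and only if
$u\in Z_{\gamma_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No plane is vertical, and no two planes meet in the interior of $W_k$, because all rays lie
in walls. So the planes are stacked one above another there, and they cut the interior into
$n+1$ convex layers. The spline $F$ equals $p$ on the lowest layer. Going up through the layers
we cross each $H_i$ exactly once, and there $F$ jumps by $q^k_if_i$ for a unique $q^k_i\in R$.
This determines the only $q^k$ with $F=p+T(q^k)$ on all layers. Both sides are locally constant,
so they agree on all of $X\cap W_k$.

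(2) Each plane meets $P_k$ in a half-line. For the planes containing $\gamma_k$, this half-line
is $\gamma_k$. Every other plane has a half-line to itself, since $\gamma_k$ is the only ray in
$P_k$. Turn inside $P_k$ from the negative to the positive $z$-axis. Then $T(u)$ starts at $0$,
jumps by $\sum_{H_i\supseteq\gamma_k}u_if_i$ at $\gamma_k$, and jumps by $u_if_i$ at the
half-line of each $H_i\not\supseteq\gamma_k$. It vanishes throughout if and only if all these
jumps are zero, that is, if and only if $u\in Z_{\gamma_k}$.
\end{proof}

Gluing the wedges now gives all splines.

\begin{proposition}\label{prop:structure}
Let $\A$ be any central arrangement in $\RR^3$, and let
$\Phi\colon\bigoplus_{\gamma\in\Gamma}Z_\gamma\to\K_1$ be the map that adds the components.
There is an isomorphism of graded $R$-modules
\[
\calS^\br(\Sigma^\A)\cong R\oplus\K_1\oplus\ker\Phi .
\]
\end{proposition}

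\begin{proof}
If $n\le1$, there are no rays and the claim is immediate from the definition of a spline. Let
$n\ge2$. By Lemma~\ref{lem:local}(1), the map $F\mapsto(p,q^1,\ldots,q^N)$ is an injective graded
homomorphism $\calS^\br(\Sigma^\A)\to R\oplus\K_1^N$. We determine its image.

Given any tuple $(p,q^1,\ldots,q^N)$, place $p+T(q^k)$ on $X\cap W_k$. These pieces agree on
their overlaps if and only if consecutive pieces agree on the walls, because non-consecutive
wedges meet only in the axis, which lies in every wall. By Lemma~\ref{lem:local}(2), this
happens if and only if
\begin{equation}\label{eq:glue}
u^k:=q^k-q^{k-1}\in Z_{\gamma_k}\quad\text{for all }k\in\ZZ/N\ZZ .
\end{equation}
In that case the pieces define a locally constant map $F\colon X\to R$, as the wedges form a
finite closed cover. This map is a spline: each two-dimensional face of $\Sigma^\A$ is not
vertical, so it meets the interior of some $W_k$, where $F$ coincides with the spline
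$p+T(q^k)$. Hence the image consists of the tuples satisfying \eqref{eq:glue}.

Such a tuple amounts to $p$, $q^N$, and the differences $u^k\in Z_{\gamma_k}$. The only
constraint on these data is $u^1+\cdots+u^N=0$.
\end{proof}

\section{The dimension formula and Koszul homology}\label{sec:koszul}

We can now prove the theorem of Checa et al.\ in full. Part (1) is Theorem~\ref{thm:intro}.

\begin{theorem}[{\cite[Theorems 1.1 and 4.3]{Checa}}]\label{thm:main}
Let $\A$ be a central arrangement in $\RR^3$ and let $\br\colon\A\to\ZZ_{\ge-1}$.
\begin{enumerate}
\item If $\A$ is generic, then \eqref{eq:generic} holds for every $d\ge0$.
\item If $\A$ is essential, put
\[
L_d=2\dim R_d+\sum_{\tau\in\Sigma^\A_2}\dim J(\tau)_d-\sum_{\gamma\in\Sigma^\A_1}\dim J(\gamma)_d .
\]
Then $\dim\calS^\br_d(\Sigma^\A)\le L_d+\dim\HK_1(\lr)_d-\dim\HK_0(\lr)_d$ for every $d\ge0$,
and $\dim\calS^\br_d(\Sigma^\A)=L_d$ for $d\gg0$.
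\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=\operatorname{im}\Phi=\sum_\gamma Z_\gamma\subseteq Z$. Rank--nullity for $\partial_1$
and for $\Phi$ gives
\[
\dim(\K_1)_d=\dim Z_d+\dim R_d-\dim\HK_0(\lr)_d,\qquad
\dim(\ker\Phi)_d=\sum_{\gamma\in\Gamma}\dim(Z_\gamma)_d-\dim V_d .
\]
By Proposition~\ref{prop:structure}, therefore,
\begin{equation}\label{eq:exact}
\dim\calS^\br_d(\Sigma^\A)=2\dim R_d+\sum_{\gamma\in\Gamma}\dim(Z_\gamma)_d
+\dim(Z/V)_d-\dim\HK_0(\lr)_d .
\end{equation}

(1) Each ray $\gamma$ lies in exactly two planes $H_i$ and $H_j$. Since $f_i$ and $f_j$ are
coprime, $Z_\gamma=R\kappa_{ij}$ is free on one generator of degree $r_i+r_j+2$. Hence
$\dim(Z_\gamma)_d=\binom{d-r_i-r_j}{2}$ and $V=B$, so $Z/V=\HK_1(\lr)$. Each pair $i<j$ accounts
for two rays, and \eqref{eq:exact} becomes \eqref{eq:generic}.

(2) The module $Z_\gamma$ is the kernel of the surjection
$\bigoplus_{H_i\supseteq\gamma}Re_i\to J(\gamma)$ induced by $\partial_1$, so
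\[
\dim(Z_\gamma)_d=\sum_{H_i\supseteq\gamma}\dim\langle f_i\rangle_d-\dim J(\gamma)_d .
\]
The rays in $H_i$ cut it into as many two-dimensional cones as there are such rays. Summing over
$\gamma$ thus shows that the first two terms on the right of \eqref{eq:exact} add up to $L_d$.
Each $\kappa_{ij}$ with $i\neq j$ lies in $Z_\gamma$ for a ray $\gamma\subseteq H_i\cap H_j$. So
$B\subseteq V$, and $Z/V$ is a quotient of $\HK_1(\lr)$. This proves the inequality.

Finally, three of the $\ell_i$ are linearly independent, so $\HK_0(\lr)$ is finite-dimensional.
For $u\in Z$ we have $f_ju=\sum_iu_i\kappa_{ji}\in V$. Hence $Z/V$ is a finitely generated
module over $\HK_0(\lr)$, and it too is finite-dimensional. The last two terms of
\eqref{eq:exact} therefore vanish for $d\gg0$.
\end{proof}

For generic arrangements, the same argument identifies the module itself.

\begin{corollary}\label{cor:module}
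If $\A$ is generic, then
$\calS^\br(\Sigma^\A)\cong R\oplus\K_1\oplus\K_2\oplus\ker\partial_2$ as graded $R$-modules.
\end{corollary}

\begin{proof}
Each line $H_i\cap H_j$ has two rays, both with $Z_\gamma=R\kappa_{ij}\cong R\,e_i\wedge e_j$.
So $\bigoplus_\gamma Z_\gamma\cong\K_2\oplus\K_2$, and $\Phi$ becomes
$(a,b)\mapsto\partial_2(a+b)$. The map $(a,b)\mapsto(a,a+b)$ identifies $\ker\Phi$ with
$\K_2\oplus\ker\partial_2$. Now apply Proposition~\ref{prop:structure}.
\end{proof}

\appendix

\section{An example}\label{sec:example}

\begin{example}
Let $\ell_1=z$, $\ell_2=z-x$, and $\ell_3=z-y$. In cyclic order, the rays
$\gamma_1,\ldots,\gamma_6$ point along $(1,0,0)$, $(1,1,1)$, $(0,1,0)$, and their negatives.
Thus $\gamma_1\subseteq H_1\cap H_3$, $\gamma_2\subseteq H_2\cap H_3$, and
$\gamma_3\subseteq H_1\cap H_2$. The local syzygies
\[
u^1=-f_2\kappa_{13},\qquad u^2=f_1\kappa_{23},\qquad u^3=f_3\kappa_{12},\qquad u^4=u^5=u^6=0
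\]
add up to zero. Taking $p=0$ and $q^6=0$, we find $q^3=q^4=q^5=0$ and
\[
T(q^1)=f_1f_2f_3\,(h_1-h_3),\qquad T(q^2)=f_1f_2f_3\,(h_1-h_2).
\]
These expressions are used on $W_1=\{0\le y\le x\}$ and $W_2=\{0\le x\le y\}$, respectively.
They glue to the spline that equals $f_1f_2f_3$ on the chamber $\{0<z<\min(x,y)\}$ and zero on
all other chambers.
\end{example}

\end{document}
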